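\documentstyle[preprint,aps]{revtex}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ber}{\begin{eqnarray}}
\newcommand{\eer}{\end{eqnarray}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\draft

\title{A Lower Bound on Electron Counting Statistics\\
and Coherent States of Driven Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study charge transfer in a coherent conductor with any number of
channels and an arbitrary periodic scattering matrix, at any
temperatures and bias voltages. The logarithm of the generating
function is split into the statistics of the frozen scatterer, a
geometric term, and a remainder. We prove that the remainder is never
negative, and bound it on both sides by multiples of one explicit
quadratic form. The adiabatic approximation is therefore a lower bound
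at every driving frequency. In particular, ac voltages applied to any
number of leads can only increase the joint generating function above
its dc value. At zero temperature the result extends the minimal noise
bound of Levitov, Lee and Lesovik to the whole generating function and
to arbitrary pumping cycles. We determine when equality holds, and
give a multiterminal drive that has minimal noise but does not
minimize the statistics.
\end{abstract}
\pacs{PACS numbers: 72.10.Bg, 72.70.+m, 73.23.-b}
\narrowtext

\tableofcontents

\section{Introduction}
The charge passed by a quantum conductor is a random quantity, and
its distribution is given by a determinant built from the scattering
matrix and the occupation numbers in the leads\cite{LL,IL,LLL}.
Levitov, Lee and Lesovik\cite{LLL} asked how small the fluctuations
can be made by shaping the applied voltage. For one channel of
transmission $T$ at zero temperature, they showed that a pulse of $q$
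flux quanta gives
  \be\label{old}
\langle\!\langle Q^2\rangle\!\rangle\ \ge\ T(1-T)\,|q|\ ,
  \ee
with equality for sums of Lorentzian pulses. These coherent states of
current have binomial statistics\cite{ILL}, contain no
holes\cite{KKL}, and have been observed\cite{Nature}.

Much has been added since. At zero temperature, Vanevi\'c, Nazarov and
Belzig\cite{VNB} decomposed the statistics of a voltage-driven contact
or beam splitter into a dc part and independent electron-hole pairs.
At finite temperature this decomposition fails, and they obtained the
cumulants order by order. Abanov and Ivanov\cite{AI} showed that
two-terminal statistics always factorize into single-electron events,
and pointed out that multiterminal statistics do not. For
time-dependent scatterers, the statistics and the cycles of least noise
were studied in Refs.~\cite{AK,MM,AEGS,MA}. The finite temperature
noise of driven conductors is known\cite{Dubois}, and several bounds
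on it have been derived\cite{Safi,Tesser,Blasi}. These bounds concern
the second cumulant. We know of no earlier lower bound of the type
(\ref{old}) for the full generating function of a general driven
conductor.

In this paper we prove such a bound. For real counting fields
$\lambda$ the generating function is written as
  \be
\ln\chi=F+\Gamma+\Delta\ ,\qquad
e^{-\ell}\,W\ \le\ \Delta\ \le\ e^{\ell}\,W
  \ee
(Sec.~II). Here $F$ is the dc result for the frozen scatterer,
averaged over the cycle, and $\Gamma$ is a geometric term. The
quantity $W$ is an explicit sum of squares, and $\ell$ is the largest
difference between two counting fields. Geometric terms are familiar
in pumping\cite{Brouwer,MM,SN}. What is new is the sign and the size
of the remainder $\Delta$, which we obtain with no expansion in
frequency, amplitude or transmission (Sec.~III).

There are three applications. For a static multiterminal conductor
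with ac voltages on all leads, $\chi\ge\chi_{\rm dc}$ at any
temperature (Sec.~IV). At zero temperature we find which drives give
equality, and show that minimal noise does not suffice (Sec.~V). For a
single-channel pump we obtain a contour integral that bounds the
statistics of an arbitrary cycle and contains (\ref{old}) as a special
case of its second order term (Sec.~VI).

The comparison of an operator determinant with the determinant of its
symbol is in the spirit of the Berezin--Lieb inequalities\cite{BL},
and the dc bound resembles Fiedler's inequality for the determinant of
a sum of two matrices\cite{Fiedler}. The geometric term is computed
with the standard commutator trace of loop group theory\cite{HH}.

\section{Driven conductor. General formalism}
We put $e=\hbar=k_B=1$. The conductor is attached to $K$ channels,
which may be grouped into leads in any way. As in Ref.~\cite{LLL},
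electrons do not interact and scattering is instantaneous. The
scattering matrix $S(\tau)$ is a smooth unitary $K\times K$ matrix of
period $2\pi/\Omega$. We assume that the phase of $\det S$ does not
wind, so that no charge piles up in the scatterer.

The drive changes energies by multiples of $\Omega$. The problem thus
splits into ladders of levels $E_k=\varepsilon+k\Omega$, with
$-\Omega<\varepsilon<0$. Each ladder is a problem with the time axis
closed into a circle, in which a matrix
$X(\tau)=\sum_mX_me^{-im\Omega\tau}$ takes level $k$ to level $l$ with
amplitude $X_{l-k}$. The cumulant generating function per cycle of a
long measurement is the average of $\ln\chi$ over
$\varepsilon$\cite{IL,VNB}. Effects of switching the detector on and
off are not included. All our inequalities hold in each ladder
separately. We write ${\rm tr}$ for the trace over channels and ${\rm
Tr}$ for the trace over channels and levels.

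The incoming occupations are $n=f(\widehat E)$, where $f(E)={\rm
diag}(f_1,\dots,f_K)$ and $\widehat E$ has eigenvalues $E_k$. We
require only that each $f_j(E)$ be continuous, piecewise smooth and
non-increasing, and go from $1$ to $0$ with an exponentially decaying
derivative. Fermi functions with any chemical potentials and positive
temperatures qualify. Since $n$ involves only the values $f(E_k)$,
zero temperature is covered as well: in a given ladder, the Fermi step
may be replaced by any such interpolation between the levels.

Let $Q_j$ be the net charge delivered to channel $j$, let
$\lambda={\rm diag}(\lambda_1,\dots,\lambda_K)$ be real, and let
$\chi(\lambda)=\langle\exp\sum_j\lambda_jQ_j\rangle$. For finitely
many levels the determinant formula\cite{LL,Klich} reads
  \be\label{finite}
\chi=\det\left(A[n]\,e^{-\lambda}\right)\ ,\qquad
A[n]=(1-n)e^{\lambda}+n\,S^\dagger e^{\lambda}S\ .
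  \ee
An infinite Fermi sea requires regularization\cite{MA,ABGK}. With
$\Pi$ the projector on the levels $k\le0$, we use
  \be\label{chi}
\chi=\det\left(A[n]\,{\cal L}^{-1}\right)\ ,\qquad
{\cal L}=S^\dagger e^{\lambda\Pi}S\,e^{\lambda(1-\Pi)}\ .
  \ee
In a finite model $\det{\cal L}=\det e^\lambda$, so nothing is
changed. Appendix A shows that (\ref{chi}) is a convergent determinant
and is the limit of (\ref{finite}) for finite models.

To state the result, introduce the $K\times K$ matrices
  \be\label{MG}
M(\tau)=e^{-\lambda/2}S^\dagger e^{\lambda}S\,e^{-\lambda/2}\ ,\qquad
G(E,\tau)=(M-1)\left[1+f(E)(M-1)\right]^{-1}.
  \ee
Both are hermitian. Also $\det M=1$ and $e^{-\ell}\le M\le e^{\ell}$,
where $\ell=\max_j\lambda_j-\min_j\lambda_j$. The frozen term is
  \be\label{F}
F=\sum_k\psi(E_k)\ ,\qquad
\psi(E)=\Bigl\langle\ln\det\left[1+f(E)(M(\tau)-1)\right]
\Bigr\rangle_\tau\ ,
  \ee
where the brackets denote the average over a cycle. The geometric term
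is
  \be\label{Gamma}
\Gamma={i\over2\pi}\oint\tr\left(S^\dagger\lambda\,dS\right)
-{i\over2\pi}\int_0^1\!du\int\!dE\oint d\tau\,
\tr\left(X\,\partial_\tau Y\right)\ ,
  \ee
where
  \be\label{XY}
X=(\partial_ua)\,a^{-1},\qquad Y=(\partial_Ea)\,a^{-1},\qquad
a=(1-f(E))e^{u\lambda}+f(E)\,S^\dagger e^{u\lambda}S\ .
  \ee
The first part of (\ref{Gamma}) is Brouwer's pumped
charge\cite{Brouwer} contracted with $\lambda$. The whole of $\Gamma$
is real. It depends only on $\lambda$, on the contour traced by $S$,
and on the curve traced by $(f_1,\dots,f_K)$ in the unit cube.
Finally, with $G_{ji,m}(E)$ the Fourier harmonics of $G_{ji}(E,\tau)$,
define
  \be\label{W}
W=\int dE\sum_{i,j}\ \sum_{k,l:\ E_k\le E<E_l}
\left(-f_i'(E)\right)\left[f_j(E)-f_j(E_l)\right]
\left|G_{ji,l-k}(E)\right|^2\ .
  \ee
Every term of this sum is non-negative.

Our main result is that {\it for all $S(\tau)$, $f(E)$ and $\lambda$
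as above,}
  \be\label{main}
e^{-\ell}\,W\ \le\ \ln\chi(\lambda)-F-\Gamma\ \le\ e^{\ell}\,W\ .
  \ee
{\it In particular $\ln\chi\ge F+\Gamma$, with equality if and only if
$W=0$.}

Before giving the proof, let us see what (\ref{main}) means at
positive temperatures. Averaging (\ref{W}) over $\varepsilon$ gives
  \be\label{Wav}
\overline W={1\over\Omega}\sum_{m\ge1}\sum_{i,j}\int dE\,
\left(-f_i'(E)\right)|G_{ji,m}(E)|^2
\int_0^{m\Omega}\left[f_j(E)-f_j(E+\omega)\right]d\omega\ .
  \ee
If all temperatures are at least $\theta$, the last integral is at
most $m^2\Omega^2/8\theta$. For a cycle of fixed shape, $\overline F$
scales as $1/\Omega$, $\Gamma$ does not depend on $\Omega$, and
$\overline W=O(\Omega/\theta)$. Hence $\overline F+\Gamma$ is the
adiabatic expansion to first order. Eq.~(\ref{main}) says that this
expansion is a lower bound even when $\Omega\gg\theta$, and it gives
the error up to the factor $e^{\pm\ell}$, which tends to one as
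$\lambda\to0$.

The equality case is also simple at positive temperatures. All weights
in (\ref{W}) are then strictly positive, so $W=0$ forces $G_m=0$ for
$m>0$ and, by hermiticity, for $m<0$. Since $M-1=G(1-fG)^{-1}$,
equality holds at a given $\lambda$ precisely when $M(\tau)$ does not
depend on time.

\section{Proof of the bound: filling the levels under a ceiling}
We build up the state $n$ from the empty state by slowly raising a
ceiling on the occupation numbers. At each stage the state is compared
with the one in which all levels are filled up to the ceiling. That
state is independent of energy, so its determinant is local in time.

First we need a monotonicity property. Put $N=M-1$, regarded as an
operator on the ladder, and for any operator $0\le n\le1$ define
  \be
G[n]=N(1+nN)^{-1}=(1+Nn)^{-1}N\ .
  \ee
The inverses exist because $1+n^{1/2}Nn^{1/2}\ge e^{-\ell}$, and the
two forms show that $G[n]$ is hermitian. Multiplying out, one finds
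  \be\label{res}
G[n']-G[n]=G[n']\,(n-n')\,G[n]=G[n]\,(n-n')\,G[n']\ .
  \ee
Thus $dG=-G\,dn\,G$, and $G[n]$ decreases when $n$ increases. It lies
between $G[1]=1-M^{-1}$ and $G[0]=M-1$, so that
  \be\label{Gbound}
1-e^{\ell}\ \le\ G[n]\ \le\ e^{\ell}-1\ .
  \ee
Now let $n'\le n$ and $\delta=n-n'$. Using (\ref{res}) twice, we get
  \be\label{sandwich}
G[n']-G[n]=G[n]\,\delta^{1/2}\,{\cal K}\,\delta^{1/2}\,G[n]\ ,
  \ee
where
  \be
{\cal K}=1+\delta^{1/2}G[n']\delta^{1/2}
=\left(1-\delta^{1/2}G[n]\delta^{1/2}\right)^{-1}.
  \ee
The operator ${\cal K}$ is hermitian, and it remains invertible as
$\delta$ is scaled down to zero, where ${\cal K}=1$. Hence it is
positive. Since $0\le\delta\le1$, Eq.~(\ref{Gbound}) gives both ${\cal
K}\le e^\ell$ and ${\cal K}^{-1}\le e^\ell$, that is,
  \be\label{K}
e^{-\ell}\ \le\ {\cal K}\ \le\ e^{\ell}\ .
  \ee

Second, we need a rule for comparing determinants. Let invertible
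operators $A$ and ${\cal R}$ depend on a parameter and obey $A'={\cal
A}A$ and ${\cal R}'={\cal B}{\cal R}$. Suppose that ${\cal A}$ and
${\cal B}$ are integrable in operator norm, and that ${\cal D}={\cal
A}-{\cal B}$ is integrable in trace norm. If $C=A{\cal R}^{-1}-1$ is
of trace class initially, it remains so, and
  \be\label{rule}
\left(\ln\det A{\cal R}^{-1}\right)'=\Tr{\cal D}\ .
  \ee
Indeed, $C'={\cal D}+{\cal D}C+[{\cal B},C]$, and this equation is
solved by iteration within the trace class. The left side of
(\ref{rule}) equals $\Tr{\cal D}+\Tr[{\cal B},C](1+C)^{-1}$. The last
trace vanishes by cyclicity, since $C$ commutes with $(1+C)^{-1}$.

We now introduce the ceiling. Let $P_E$ project on the levels with
$E_k\le E$, and define
  \be
n_E=f(E)P_E+f(\widehat E)(1-P_E)\ .
  \ee
As $E$ goes down from $+\infty$ to $-\infty$, the operator $n_E$ grows
from $0$ to $n$. Because each $f_j$ is non-increasing,
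  \be\label{delta}
\partial_En_E=f'(E)P_E\ ,\qquad
\delta_E\equiv f(E)-n_E=(1-P_E)\left[f(E)-f(\widehat E)\right]\ge0\ .
  \ee
Note that $G[f(E)]$ is multiplication by the matrix $G(E,\tau)$ of
Eq.~(\ref{MG}). We denote it by $G(E)$.

Since $n_E$ commutes with $\lambda$, we have
$A[n_E]=e^{\lambda/2}(1+n_EN)e^{\lambda/2}$. Therefore
  \be
\left(\partial_EA[n_E]\right)A[n_E]^{-1}
=e^{\lambda/2}f'(E)\,P_E\,G[n_E]\,e^{-\lambda/2}\ .
  \ee
In the same way, the matrix $Y$ of Eq.~(\ref{XY}), taken at $u=1$, is
$e^{\lambda/2}f'(E)G(E)e^{-\lambda/2}$. Define the reference operator
by
  \be\label{R}
\partial_E{\cal R}=\Pi\,Y\,{\cal R}\ ,\qquad
{\cal R}(+\infty)=e^\lambda=A[0]\ .
  \ee
For the pair $A[n_E]$, ${\cal R}(E)$ the difference of generators is
  \be\label{D}
{\cal D}=e^{\lambda/2}f'(E)\Bigl\{P_E\bigl(G[n_E]-G(E)\bigr)
+(P_E-\Pi)\,G(E)\Bigr\}e^{-\lambda/2}\ .
  \ee
By (\ref{res}) and (\ref{delta}), the first term in braces contains
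the factor $P_EG(E)(1-P_E)$. Its trace norm is at most
$\sum_{m>0}m\|G_{-m}\|_1$, which is bounded uniformly in $E$ because
$S$ is smooth. The second term has rank at most $K(|E|/\Omega+2)$. As
$f'$ decays exponentially, the rule (\ref{rule}) applies and gives
  \be\label{int}
\ln\det\left(A[n]\,{\cal R}(-\infty)^{-1}\right)
=-\int_{-\infty}^{\infty}\Tr{\cal D}\ dE\ .
  \ee

The trace of the second term of (\ref{D}) is $r(E)\psi'(E)$, where
$r(E)$ is the integer part of $(E-\varepsilon)/\Omega$. This function
jumps by one at each level. The function $\psi$ decays exponentially
at both ends, because $\det M=1$. Integration by parts therefore turns
this contribution to (\ref{int}) into $\sum_k\psi(E_k)=F$.

By (\ref{sandwich}), the first term of (\ref{D}) contributes
  \be\label{Delta}
\Delta=\int dE\ \Tr\left(B_E^\dagger\,{\cal K}_E\,B_E\right)\ ,\qquad
B_E=\delta_E^{1/2}\,G(E)\,P_E\,\left(-f'(E)\right)^{1/2}.
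  \ee
Writing out the matrix elements of $B_E$ shows that $\int dE\,\Tr
B_E^\dagger B_E=W$. Hence (\ref{K}) gives $e^{-\ell}W\le\Delta\le
e^\ell W$.

It remains to restore the factor ${\cal L}$ of Eq.~(\ref{chi}). In
Appendix B we show that
  \be\label{RL}
\det\left({\cal R}(-\infty)\,{\cal L}^{-1}\right)=e^{\Gamma}\ .
  \ee
Multiplying the two determinants, we obtain
$\chi=e^{F+\Gamma+\Delta}$. Now $F$ and $\Delta$ are real, and
$\chi\ge0$ by Appendix A. Since $\Gamma$ is continuous in $\lambda$
and vanishes at $\lambda=0$, it is real too. This completes the proof
of (\ref{main}).

\section{Statistics of an ac current: constant bias as a bound}
Let a static scatterer $S_0$ be driven by periodic voltages
$V_j(\tau)$. We include their mean values, which are arbitrary, in the
chemical potentials. The ac parts give periodic phases $\varphi_j$,
with $\dot\varphi_j=V_j-\overline V_j$, and
  \be\label{volt}
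S(\tau)=U^\dagger S_0U\ ,\qquad
U={\rm diag}\left(e^{-i\varphi_1(\tau)},\dots,e^{-i\varphi_K(\tau)}\right).
  \ee
Since $U$ commutes with $f(E)$ and $\lambda$, we have $M=U^\dagger
M^0U$ and $G=U^\dagger G^0U$. The superscript $0$ refers to the dc
problem. The determinant in (\ref{F}) does not feel $U$, so
$F=\ln\chi_{\rm dc}$ is the Levitov--Lesovik result\cite{LL} at the
mean voltages. The geometric term vanishes by Eq.~(\ref{Gvolt}) of
Appendix B. Thus
  \be\label{dc}
\chi_{\rm dc}(\lambda)\,\exp\left(e^{-\ell}W\right)\ \le\ \chi(\lambda)\
\le\ \chi_{\rm dc}(\lambda)\,\exp\left(e^{\ell}W\right)\ ,
  \ee
where $W$ is given by (\ref{W}) with
  \be\label{p}
|G_{ji,m}(E)|^2=|G^0_{ji}(E)|^2\,p_m^{ji}\ ,\qquad
p^{ji}_m=\left|\left\langle
e^{i(\varphi_j-\varphi_i)+im\Omega\tau}\right\rangle_\tau\right|^2.
  \ee

So no choice of waveforms, on any number of leads and at any
temperatures, can bring the joint generating function below its dc
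value. The mean currents are unchanged, since $W=O(\lambda^2)$. The
large deviation function of the currents, defined as the Legendre
transform of $\overline{\ln\chi}$, is nowhere larger than at constant
bias. At second order in $\lambda$, Eq.~(\ref{dc}) reduces to the
positivity of the excess noise, which also follows by convexity from
the known noise formula\cite{Dubois}.

The exact $\chi$ involves interference between the sidebands of all
the leads. Nevertheless, by (\ref{p}), its departure from $\chi_{\rm
dc}$ is controlled on both sides by the photon absorption
probabilities of pairs of leads. These are the quantities measured in
shot noise spectroscopy\cite{Dubois}.

At positive temperatures, equality in $\chi\ge\chi_{\rm dc}$ requires
$M$ to be constant. That is, $V_i-V_j$ must be time-independent for
every pair with $M^0_{ij}\ne0$. Lorentzian pulses are then strictly
worse than constant bias.

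\section{Coherent states in a multiterminal conductor}
At zero temperature more drives achieve equality. Let the flux per
cycle be an integer in each channel, $\overline V_j=k_j\Omega$, and
number the channels so that $k_1\ge k_2\ge\dots\ge k_K$. In channel
$j$ the levels $k\le k_j$ are filled. (For other mean voltages the
same formulas apply ladder by ladder.) Let $M^{(i)}$ be the upper left
$i\times i$ block of $M^0$, and let $D_i=\det M^{(i)}$. We shall show
that (\ref{dc}) holds with
  \be\label{W0}
W=\sum_{j<i}{D_{i-1}\over D_i}\,|g_{ji}|^2\,{\cal N}_{ji}\ ,\qquad
g_{ji}=\sum_{r<i}\left[\left(M^{(i-1)}\right)^{-1}\right]_{jr}M^0_{ri}\ ,
  \ee
where
  \be
{\cal N}_{ji}=\sum_{m>k_j-k_i}(m-k_j+k_i)\,p^{ji}_m
  \ee
is the number of holes per cycle that the voltage $V_j-V_i$ would
create in a single channel.

Choose the interpolation $f(E)$ so that, as $E$ decreases, the
channels are filled one at a time in the order $1,\dots,K$. While
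channel $i$ is being filled, $f={\rm diag}(1,\dots,1,x,0,\dots,0)$,
and the sum in (\ref{W}) runs over $k\le k_i<l$. The terms with $j>i$
have zero weight. The term $j=i$ vanishes because $G_{ii}$ is
independent of time. For $j<i$ the weight is one if $l>k_j$ and zero
otherwise, so the sum over levels gives $|G^0_{ji}|^2{\cal N}_{ji}$.

At $x=0$, the identity $fG=1-(1+fN)^{-1}$ gives $G^0_{ji}=g_{ji}$.
Also $1+G^0_{ii}=D_i/D_{i-1}$ there, because $\det(1+fN)$ is linear in
$x$ and has logarithmic derivative $G^0_{ii}$. By (\ref{res}), raising
$x$ divides $G^0_{ji}$ by $1+x(D_i/D_{i-1}-1)$. Integrating the square
over $0<x<1$ produces the factor $D_{i-1}/D_i$, and (\ref{W0})
follows.

We conclude that $\chi(\lambda)=\chi_{\rm dc}(\lambda)$ if and only if
${\cal N}_{ji}=0$ for every pair with $g_{ji}\ne0$. Put
$\zeta=e^{-i\Omega\tau}$. The condition ${\cal N}_{ji}=0$ says that
the unimodular function $\zeta^{k_j-k_i}e^{-i(\varphi_j-\varphi_i)}$
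has no negative powers of $\zeta$. As in Ref.~\cite{LLL}, it is then a
finite product of factors $(\zeta-\rho)/(1-\bar\rho\zeta)$ with
$|\rho|<1$, up to a constant phase. Each factor is a periodic train of
Lorentzian pulses of unit flux, and $\rho=0$ is a constant voltage. If
all $g_{ji}$ are nonzero, the coherent states of the conductor are
therefore exactly those in which each difference $V_j-V_{j+1}$ is a
sum of such trains.

The noise involves only the part of $M^0_{ji}$ linear in $\lambda$,
whereas $g_{ji}$ also contains paths through other channels. The two
criteria can differ, as a two-particle interferometer\cite{SSB} shows.
Let channels $1,\dots,4$ be sources, and let channels $5,6$ form a
detector, with $\lambda_5=\lambda_6=s$ and the other fields zero. Take
the last two rows of $S_0$ to be
  \be
\left({1\over2},\ {1\over\sqrt2},\ 0,\ {1\over2},\ 0,\ 0\right),\qquad
\left({1\over2},\ 0,\ {1\over\sqrt2},\ -{1\over2},\ 0,\ 0\right).
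  \ee
Then $M^0_{23}=0$ and $M^0_{12}=M^0_{13}=(e^s-1)/\sqrt8$. Let
$V_2=\Omega$, let $V_3$ be one Lorentzian train with $0<\rho<1$, let
$V_1=V_2+V_3$, and ground the other channels. Only the pair $(2,3)$
has holes, and
  \be
{\cal N}_{23}=(1-\rho^2)^2\sum_{m>0}m\rho^{2m}=\rho^2\ ,\qquad
g_{23}=-{(e^s-1)^2\over8D_2}\ .
  \ee
Hence $\ln(\chi/\chi_{\rm dc})=\rho^2s^4/64+O(s^5)$. The first three
cumulants of the detected charge have their dc values, so the noise is
minimal. The fourth cumulant exceeds its dc value by $3\rho^2/8$ per
cycle.

\section{Pumping cycle: the number of attempts}
Finally, consider a general cycle of an unbiased single-channel
conductor ($K=2$) at zero temperature. Put $\lambda={\rm diag}(0,s)$,
and describe the cycle by
  \be
T(\tau)=|S_{21}|^2\ ,\qquad \phi(\tau)=\arg\left(S_{22}/S_{21}\right).
  \ee
Let $\overline Q$ be the mean pumped charge, so that the first part of
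(\ref{Gamma}) is $s\overline Q$. We claim that every cycle obeys
  \ber
\ln\chi(s)-s\overline Q&\ge&\oint\left[\ln\left(1-T+Te^{s}\right)-sT\right]
{d\phi\over2\pi}\ ,\label{pump1}\\
\ln\chi(s)-s\overline Q&\ge&-\oint\left[\ln\left(1-T+Te^{-s}\right)+sT\right]
{d\phi\over2\pi}\ .\label{pump2}
  \eer
The integrands vanish at $T=0$ and $T=1$, where $\phi$ is undefined.

Ref.~\cite{LLL} proposed to read each flux quantum as one attempt to
transmit an electron. Eq.~(\ref{pump1}) turns this picture into an
inequality for any cycle. Its right side is the centered binomial
expression for $d\phi/2\pi$ attempts at the instantaneous
transmission, and the true statistics never fall below it. At second
order in $s$ the two bounds give
  \be
\langle\!\langle Q^2\rangle\!\rangle\ \ge\
\left|\oint T(1-T)\,{d\phi\over2\pi}\right|\ .
  \ee
This is an area bound for the noise, of the kind discussed in
Ref.~\cite{MM}. At constant $T$ it is the periodic form of
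(\ref{old}).

To derive the bounds, note that $F=0$, since $f(E_k)$ is $0$ or $1$.
The two Fermi steps lie between the same pair of levels, so the
channels may be filled in either order. The second part of
(\ref{Gamma}) is the integral of a smooth one-form on the sphere of
projectors $S^\dagger{\rm diag}(0,1)S$, whose coordinates are $T$ and
$\phi$. This form is invariant under shifts of $\phi$, which amount to
conjugation by a diagonal unitary matrix. Hence it is
$\alpha(T)\,d\phi$ plus a total differential.

We find $\alpha$ from a circle of constant $T$, realized by
(\ref{volt}) with $\varphi_1=\Omega\tau$ and $\varphi_2=0$. For this
cycle $\overline Q=T$, and Eq.~(\ref{Gvolt}) gives $\Gamma=\int_0^1
G^0_{11}\,df_1$. If channel 1 is filled first, this integral is $\ln
M^0_{11}=\ln(1-T+Te^s)$. If it is filled last, the integral is $-\ln
M^0_{22}=-\ln(1-T+Te^{-s})$. In both cases $2\pi\alpha=\Gamma-sT$, and
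(\ref{main}) gives (\ref{pump1}) and (\ref{pump2}).

Let us see when (\ref{pump1}) is an equality for some $s\ne0$. The
term $i=j=1$ of (\ref{W}) vanishes only if
$G_{11}=T(e^s-1)/[1+f_1T(e^s-1)]$ is independent of time, that is, if
$T$ is constant. For $0<T<1$ the only remaining term is $j=1$, $i=2$.
It vanishes if and only if $e^{-i\phi}$ has no negative powers of
$\zeta$. Thus, apart from the trivial cycles with $T\equiv0$ or
$T\equiv1$, the bound is saturated only by Lorentzian trains at fixed
transmission. Pulses of the opposite sign saturate (\ref{pump2}).

\section{Conclusions}
For noninteracting electrons with instantaneous scattering, the
cumulant generating function of a driven conductor is bounded below by
the sum of its frozen and geometric terms. The bound holds for any
number of channels, at any frequency, temperatures and bias, and the
excess is determined up to a factor $e^{\pm\ell}$ by an explicit sum
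of squares. The only property of the reservoirs that is used is that
occupation does not increase with energy.

The minimal noise theorem of Ref.~\cite{LLL} is the second order term
of this bound for one voltage-driven channel at zero temperature. In a
multiterminal conductor, minimizing the whole generating function is a
stricter requirement than minimizing the noise. Our inequalities
concern real counting fields, and do not fix the sign of each higher
cumulant of the excess. Energy-dependent scattering and interactions
are not covered by the argument.

\appendix
\section{The determinant as a limit of finite models}
Write $\Lambda=S^\dagger e^\lambda S$. From (\ref{finite}) and
(\ref{chi}),
  \be\label{AL}
A[n]-{\cal L}=(n-\Pi)(\Lambda-e^\lambda)
-\Pi\Lambda(1-\Pi)(e^\lambda-1)
-[S^\dagger,\Pi](e^\lambda-1)S\,e^{\lambda(1-\Pi)}\ .
  \ee
The operator $n-\Pi$ is of trace class, and so is the commutator of
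$\Pi$ with any smooth matrix function of $\tau$. Hence (\ref{chi}) is
a Fredholm determinant.

Since $\det S$ does not wind, the loop $S(\tau)$ is contractible. It
can therefore be written as a finite product $\prod_be^{iH_b(\tau)}$
with smooth periodic hermitian $H_b$. Let $\Theta_L$ project on the
levels $|k|\le L$, and put
  \be
S_L=\prod_be^{i\Theta_LH_b\Theta_L}\ ,\qquad
n_L=\Theta_Ln+(1-\Theta_L)\Pi\ .
  \ee
Outside the window $S_L=1$. So (\ref{chi}), evaluated with $S_L$ and
$n_L$, is exactly the generating function (\ref{finite}) of a finite
model, and is positive.

As $L\to\infty$, the operators $S_L$ and $S_L^\dagger$ converge
strongly to $S$ and $S^\dagger$. The operators $n_L-\Pi$ and
$[\Theta_LH_b\Theta_L,\Pi]=\Theta_L[H_b,\Pi]\Theta_L$ converge in
trace norm. By the formula
$[e^{iH},\Pi]=i\int_0^1e^{ivH}[H,\Pi]e^{i(1-v)H}dv$, so does
$[S_L,\Pi]$. Eq.~(\ref{AL}) then shows that $A[n_L]{\cal L}_L^{-1}-1$
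converges in trace norm. The determinants converge as
well\cite{Simon}, and in particular $\chi\ge0$.

\section{Calculation of the geometric term}
For smooth matrix functions $X(\tau)$ and $Y(\tau)$, counting the
pairs of levels on opposite sides of the edge of $\Pi$ gives\cite{HH}
  \ber\label{cocycle}
c(X,Y)&\equiv&\Tr\left[\Pi X(1-\Pi)Y-\Pi Y(1-\Pi)X\right]
=\Tr X[Y,\Pi]\cr
&=&\sum_mm\,\tr X_{-m}Y_m={i\over2\pi}\oint\tr X\,dY\ .
  \eer
To prove (\ref{RL}), replace $\lambda$ by $u\lambda$ in ${\cal R}$ and
${\cal L}$, and apply the rule (\ref{rule}) in the variable $u$. At
$u=0$ both operators equal $1$.

Let ${\cal X}=(\partial_u{\cal R}){\cal R}^{-1}$. From (\ref{R}) and
(\ref{XY}),
  \be
\partial_E{\cal X}=\Pi\,\partial_uY+[\Pi Y,{\cal X}]\ ,\qquad
\partial_EX=\partial_uY+[Y,X]\ ,
  \ee
with ${\cal X}=X=\lambda$ at $E=+\infty$. Put $Z=(1-\Pi)\lambda$. The
difference ${\cal C}={\cal X}-\Pi X-Z$ vanishes at $E=+\infty$ and
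obeys
  \be
\partial_E{\cal C}=[\Pi Y,{\cal C}]
+\Pi X(1-\Pi)Y-\Pi Y(1-\Pi)X+\Pi YZ\ .
  \ee
The source terms are integrable in trace norm, and $\Tr\Pi YZ=0$.
Hence ${\cal C}$ is of trace class, and
  \be\label{trC}
\Tr{\cal C}(-\infty)=-\int dE\ c(X,Y)\ .
  \ee

At $E=-\infty$ we have $X=S^\dagger\lambda S$. With ${\cal
L}_1=S^\dagger e^{u\lambda\Pi}S$, the generator of ${\cal L}$ is
$S^\dagger\lambda\Pi S+{\cal L}_1Z{\cal L}_1^{-1}$. Therefore
  \be\label{diff}
{\cal X}(-\infty)-(\partial_u{\cal L}){\cal L}^{-1}
={\cal C}(-\infty)+[\Pi,S^\dagger]\lambda S
+\left(Z-{\cal L}_1Z{\cal L}_1^{-1}\right).
  \ee
The trace of the middle term is $\Tr S^\dagger\lambda[S,\Pi]=
c(S^\dagger\lambda,S)$.

The last term has zero trace. To see this, put $J={\cal
L}_1-1=S^\dagger(e^{u\lambda}-1)\Pi S$. Both $JZ$ and $ZJ$ are of
trace class, and the term equals $(ZJ-JZ){\cal L}_1^{-1}$. Its trace
vanishes because $J$ commutes with ${\cal L}_1$, and $\Tr AB=\Tr BA$
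whenever both products are of trace class\cite{Simon}. Integrating the
trace of (\ref{diff}) over $0<u<1$, we obtain (\ref{RL}) with $\Gamma$
given by (\ref{Gamma}).

Let us evaluate $\Gamma$ for the drive (\ref{volt}), allowing
$\varphi_j$ to increase by $2\pi q_j$ per cycle, with integer $q_j$.
Put $q={\rm diag}(q_j)$. Here $X=U^\dagger X^0U$ and $Y=U^\dagger
Y^0U$, so that
  \be
c(X,Y)=\tr q\,[X^0,Y^0]=\tr q\left(\partial_uY^0-\partial_EX^0\right).
  \ee
We have $Y^0=0$ at $u=0$, and $X^0$ goes from $S_0^\dagger\lambda S_0$
at $E=-\infty$ to $\lambda$ at $E=+\infty$. The second part of
(\ref{Gamma}) is therefore
  \be
-\int dE\ \tr q\,Y^0\Big|_{u=1}
-\tr q\left(S_0^\dagger\lambda S_0-\lambda\right).
  \ee
The first part of (\ref{Gamma}) equals $\tr q(S_0^\dagger\lambda
S_0-\lambda)$. Adding the two, we find
  \be\label{Gvolt}
\Gamma=\sum_jq_j\int dE\,\left(-f_j'(E)\right)G^0_{jj}(E)\ .
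  \ee
For periodic phases all $q_j$ vanish, and $\Gamma=0$.

\end{document}
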